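# Orbit equivalence of higher-rank graphs: the periodicity hypothesis and the two-sided shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsen and Rout proved that two higher-rank graphs have isomorphic groupoids if and only if they admit an orbit equivalence that satisfies cocycle identities and preserves periods. For finite strongly connected $k$-graphs, we show that both hypotheses can be removed when $k=2$, and that the period hypothesis cannot be removed for any $k\ge3$. In every rank, we prove that the groupoid determines the two-sided $\mathbb Z^k$-shift up to Kakutani equivalence, and we determine exactly which equivalences of two-sided shifts arise. This is a higher-rank form of the Matsumoto–Matui theorem. Unlike in rank one, both positive results fail for reducible graphs.

## 1. Introduction

Unless stated otherwise, a $k$-graph $\Lambda$ is finite (each $\Lambda^n$ is finite) and has no sinks or sources. It is *strongly connected* if $v\Lambda w\neq\emptyset$ for all vertices $v,w$. Let $X_\Lambda$ and $\bar X_\Lambda$ be its one-sided and two-sided infinite path spaces, with shifts $\sigma^n$. For $z\in\bar X_\Lambda$ and $n\in\mathbb Z^k$, write $z_n=z(n,\infty)\in X_\Lambda$. We use the groupoids

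$$G_\Lambda=\{(x,m-n,y):\sigma^mx=\sigma^ny\},\qquad \bar G_\Lambda=\{(z,n,\sigma^nz)\}=\bar X_\Lambda\rtimes\mathbb Z^k,$$

and the homomorphism $\pi:\bar G_\Lambda\to G_\Lambda$ given by $\pi(z,n,\sigma^nz)=(z_0,n,z_n)$.

Let $\Gamma$ be an $l$-graph. Call a homeomorphism $h:X_\Lambda\to X_\Gamma$ a *weak orbit equivalence* if for each $m\in\mathbb N^k$ there are continuous $f_m,g_m:X_\Lambda\to\mathbb N^l$ with

$$\sigma^{f_m(x)}h(\sigma^mx)=\sigma^{g_m(x)}h(x),$$

and the same holds for $h^{-1}$. Carlsen and Rout [CR] impose two further conditions, each on both $h$ and $h^{-1}$. They call $h$ a *continuous orbit equivalence* if $(x,m)\mapsto g_m(x)-f_m(x)$ can be chosen to be a cocycle. They call it *period-preserving* if this cocycle also maps the group of periods of each $x$ onto that of $h(x)$.

### Known results

**Theorem** ([CR, §§3 and 5]). *Let $\Lambda,\Gamma$ be finitely aligned higher-rank graphs. Take Kumjian–Pask algebras over a reduced indecomposable unital commutative ring.*

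*(a) There is a period-preserving continuous orbit equivalence if and only if $G_\Lambda\cong G_\Gamma$. This holds if and only if the $C^*$-algebras, or equivalently the Kumjian–Pask algebras, are isomorphic by a diagonal-preserving isomorphism.*

*(b) $G_\Lambda$ and $G_\Gamma$ are Kakutani equivalent if and only if these algebras are stably isomorphic by a diagonal-preserving isomorphism.*

Carlsen and Rout also show that the period condition is automatic for aperiodic graphs. They recover the two-sided shift only from isomorphisms that respect the gauge action or the grading [CR, §6].

More is known in rank one. Matsumoto and Matui [MM] proved that, for irreducible shifts of finite type, the conditions in (b) are equivalent to flow equivalence of the two-sided shifts. Carlsen, Eilers, Ortega and Restorff [CEOR] extended this to all shifts of finite type, and removed the period condition from (a) for them. See [AER, CW] for infinite graphs. To my knowledge, neither of these improvements was known in higher rank.

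### New results

**Theorem A.**

*(i) If two strongly connected $2$-graphs are weakly orbit equivalent, then their groupoids are isomorphic. Thus, for these graphs, both the cocycle identities and the period condition can be deleted from (a).*

*(ii) For every $k\ge3$ and every $N$, there are $N$ strongly connected $k$-graphs that are pairwise continuously orbit equivalent, although no two of their groupoids are even Kakutani equivalent.*

For the second theorem we need some terminology. Groupoid homomorphisms are always continuous. Two homomorphisms are *similar*, written $\phi\simeq\phi'$, if there is a continuous map $\eta$ from units to arrows with $\phi(\gamma)\eta(s\gamma)=\eta(r\gamma)\phi'(\gamma)$. An *equivalence* is a homomorphism that has an inverse up to similarity, called a quasi-inverse. For our groupoids, an equivalence exists exactly when they are Kakutani equivalent (see §2).

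Write $z\approx z'$ if $z_m=z'_n$ for some $m,n$, and call the classes *stable classes*. On the suspension

$$Y_\Lambda=(\bar X_\Lambda\times\mathbb R^k)\big/\big((z,t+n)\sim(\sigma^nz,t)\big),$$

put $[z,t]\approx[z',t']$ if $z\approx z'$. A map $F$ of two-sided shifts or of suspensions is *positive* if $u\approx v\iff F(u)\approx F(v)$.

**Theorem B.** *For a strongly connected $k$-graph $\Lambda$ and a strongly connected $l$-graph $\Gamma$, the following are equivalent, and they imply $k=l$.*

1. *There is a diagonal-preserving isomorphism $C^*(\Lambda)\otimes\mathcal K\cong C^*(\Gamma)\otimes\mathcal K$.*
2. *$G_\Lambda$ and $G_\Gamma$ are Kakutani equivalent.*
3. *There is a positive equivalence $\bar G_\Lambda\to\bar G_\Gamma$.*
4. *There is a positive homotopy equivalence $Y_\Lambda\to Y_\Gamma$.*

*More precisely, the relation $\phi\pi\simeq\pi\Phi$ is a bijection between similarity classes of equivalences $\phi:G_\Lambda\to G_\Gamma$ and similarity classes of positive equivalences $\Phi:\bar G_\Lambda\to\bar G_\Gamma$.*

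No aperiodicity or gauge equivariance is assumed. For $k=1$ these conditions amount to flow equivalence [MM, CEOR]. For $k\ge2$, a positive homeomorphism of suspensions gives (4), but I do not prove that the map in (4) can be chosen to be a homeomorphism.

The rank-one proofs make the orbit cocycle nonnegative by adding a coboundary. We use a topological continuation argument instead.

**Corollary C.** *Let $\Lambda$ be the $2$-graph of Ledrappier's shift $\{\xi\in\mathbb F_p^{\mathbb Z^2}:\xi(n+e_2)=\xi(n)+\xi(n+e_1)\}$. Suppose that $\Gamma$ is strongly connected, that $\bar X_\Gamma$ has a fixed point, and that (1) holds. Then $\bar X_\Gamma$ is conjugate to Ledrappier's shift, up to an automorphism of $\mathbb Z^2$.*

In §7 we show that Theorems A(i) and B both fail for $2$-graphs that are not strongly connected.

## 2. Preliminaries

An integer $L$ used as a vector means $(L,\dots,L)$, and $|\cdot|$ is the maximum norm. A point of $\bar X$ is *periodic* if its orbit is finite. The map $z\mapsto z_0$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map.

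**Lemma 2.1.** *Let $\Lambda$ be a $k$-graph.*

*(a) The sets $K_L=\{(x,n,y):|n|\le L,\ \sigma^Lx=\sigma^{L-n}y\}$ are compact and open in $G$. Every compact subset of $G$ lies in one of them.*

*(b) Let $F$ be a continuous map from $X\times\mathbb N^k$ to a topological groupoid, with $F(x,m+n)=F(x,m)F(\sigma^mx,n)$. Then $(x,m,\sigma^mx)\mapsto F(x,m)$ extends uniquely to a homomorphism on $G$.*

*(c) Periodic points $z,z'$ with $z_q=z'_q$ for some $q$ are equal. In particular, the isotropy group of $G$ at $z_0$ is the stabiliser of $z$. If the isotropy group at $x\in X$ has rank $k$, there is a unique periodic point $\hat x$ with $\hat x_q=\sigma^qx$ for large $q$.*

*(d) If $\Lambda$ is strongly connected, any two nonempty open subsets of $\bar X$ meet a common periodic orbit.*

*Proof.* (a) The $K_L$ are finite unions of basic compact open bisections, and they increase to $G$.

(b) Send $(x,m-n,y)$ to $F(x,m)F(y,n)^{-1}$. This is unchanged when the same vector is added to $m$ and $n$. It is therefore well defined and multiplicative, and it is continuous on basic bisections.

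(c) For a common period $p\ge1$, we have $z_{q-jp}=z'_{q-jp}$ for all $j$, so $z=z'$. A rank-$k$ isotropy group contains some $p\ge1$. Then $\sigma^{q+p}x=\sigma^qx$ for large $q$, and this tail extends to a point of $\bar X$ fixed by $\sigma^p$. The fixed set of $\sigma^p$ is invariant. It is finite because its points are determined by their segments on $[0,p]$. So the extension is periodic.

(d) Choose a cycle of degree $p\ge1$ containing two prescribed paths, and repeat it in both directions. ∎

An equivalence is fully faithful and induces a bijection on orbits. It is proper, because $\mathrm{id}\simeq\psi\phi$ gives $\gamma=\eta(r\gamma)\,\psi\phi(\gamma)\,\eta(s\gamma)^{-1}$ and the unit space is compact. It is also a local homeomorphism: both $\psi\phi$ and $\phi\psi$ are local homeomorphisms on units, so $\phi$ and $\psi$ are locally injective and open.

By [FKPS, Theorem 3.12], the following are therefore equivalent for ample Hausdorff groupoids $G,H$ with compact unit spaces:

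- there is an equivalence $G\to H$;
- $G$ and $H$ are Kakutani equivalent;
- $G\times\mathcal R\cong H\times\mathcal R$, where $\mathcal R=\mathbb N\times\mathbb N$ is the pair groupoid.

In §§2–4, $\Lambda$ and $\Gamma$ are strongly connected. The largest rank of an isotropy group of $G_\Lambda$ or $\bar G_\Lambda$ is $k$. So an equivalence of either kind forces $k=l$, and an equivalence $\bar G_\Lambda\to\bar G_\Gamma$ takes periodic points to periodic points.

**Lemma 2.2.** *(a) If $\phi,\phi':G_\Lambda\to G_\Gamma$ satisfy $\phi\pi\simeq\phi'\pi$, then $\phi\simeq\phi'$.*

*(b) If $\Phi,\Phi':\bar G_\Lambda\to\bar G_\Gamma$ take periodic points to periodic points and $\pi\Phi\simeq\pi\Phi'$, then $\Phi\simeq\Phi'$.*

*Proof.* (a) Write the similarity as $\eta(z)=(\phi(z_0),b(z),\phi'(z_0))$. The function $b$ is locally constant, so for large $N$ the value $b(\sigma^Nz)$ depends only on $z_0$. The similarity identity shows that $b(z)-b(\sigma^Nz)$ also depends only on $z_0$. Hence $\eta$ factors continuously through $X_\Lambda$. The image of $\pi$ generates $G_\Lambda$, so the resulting map is a similarity between $\phi$ and $\phi'$.

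(b) Write the similarity as $(\Phi(z)_0,b(z),\Phi'(z)_0)$. By Lemma 2.1(c), $\sigma^{b(z)}\Phi(z)=\Phi'(z)$ for periodic $z$. By density this holds for all $z$. Then $z\mapsto(\Phi(z),b(z),\Phi'(z))$ is a similarity. ∎

## 3. Lifting an equivalence to the two-sided shift

Fix an equivalence $\phi:G_\Lambda\to G_\Gamma$ with unit map $h$. Define a continuous cocycle $a$ by

$$\phi(z_0,n,z_n)=(h(z_0),a(z,n),h(z_n)).$$

If $z$ is periodic, the isotropy group at $h(z_0)$ has rank $k$, and we set $\Phi(z)=\widehat{h(z_0)}$. Uniqueness in Lemma 2.1(c) gives

$$\Phi(\sigma^nz)=\sigma^{a(z,n)}\Phi(z).\tag{3.1}$$

We will extend $\Phi$ by continuity, which requires estimates independent of the period. The tool is the following theorem.

**Browder's theorem** [Br]. *Let $B\subset\mathbb R^k$ be a closed cube and let $F:[0,T]\times B\to B$ be continuous. Then $\{(s,t):F(s,t)=t\}$ has a connected subset meeting both $\{0\}\times B$ and $\{T\}\times B$.*

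**Proposition 3.1.** *There is a constant $L$ with the following property. For every periodic $z$ and every $m\in\mathbb Z^k$, there is $n\in\mathbb Z^k$ such that*

$$\big(\Phi(z)_m,\ a(z,n)-m,\ h(z_n)\big)\in K_{2L}.$$

*Proof.* By compactness, choose $L$ with $\phi(z_0,n,z_n)\in K_L$ for all $z\in\bar X_\Lambda$ and $|n|\le1$. Fix a periodic $z$. Write $w=\Phi(z)$ and $a(n)=a(z,n)$, and put

$$S(n,q)=\sigma^{q-a(n)}h(z_n)\qquad(q\ge a(n)).$$

By the choice of $L$, whenever $|n-n'|\le1$ we have

$$|a(n)-a(n')|\le L,\qquad S(n,q)=S(n',q)\ \text{ for } q\ge a(n)+L.\tag{3.2}$$

Let $H$ be the stabiliser of $z$, which has finite index in $\mathbb Z^k$. Since $\phi$ is faithful, $a|_H$ is the restriction of an invertible linear map $A$ of $\mathbb R^k$. For $p\in H$ we have

$$a(n+p)=a(n)+Ap,\qquad S(n+p,q+Ap)=S(n,q),\qquad w_{q+Ap}=w_q.$$

For each $n$, the equality $S(n,q)=w_q$ holds for all large $q$. As $H$ has finitely many cosets, there is $T>0$, depending on $z$, such that

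$$S(n,q)=w_q\quad\text{for all $n$ and all } q\ge a(n)+T.\tag{3.3}$$

Extend $a$ to $f:\mathbb R^k\to\mathbb R^k$ by multilinear interpolation on unit cubes. Then $f-A$ is bounded, and $|f(t)-a(n)|\le L$ whenever $|t-n|<1$. The map

$$F(s,t)=t-A^{-1}\big(f(t)-m+(s,\dots,s)\big)$$

is bounded on $[0,T]\times\mathbb R^k$, so it takes values in a cube. By Browder's theorem, there is a connected set $C\subset\mathbb R^k$ such that $f(C)$ is the line segment from $m$ to $m-T$.

Cover $C$ by the open cubes $\{t:|t-n|<1\}$, $n\in\mathbb Z^k$, that meet it. Connectedness gives a chain of overlapping cubes joining a preimage of $m$ to a preimage of $m-T$. Their centres $n^0,\dots,n^J$ satisfy

$$|n^{i+1}-n^i|\le1,\qquad a(n^i)\le m+L,\qquad |a(n^0)-m|\le L,\qquad a(n^J)\le m-T+L.$$

By (3.2), $S(n^i,m+2L)$ is independent of $i$. By (3.3), it equals $w_{m+2L}$ for $i=J$. Hence $S(n^0,m+2L)=w_{m+2L}$, and $n=n^0$ works. ∎

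**Lemma 3.2.** *There is a constant $D$ such that, for all periodic $z$ and all $n$,*

$$\Phi(z)_{a(z,n)+D}=\sigma^Dh(z_n).\tag{3.4}$$

*Proof.* By (3.1), it suffices to treat $n=0$. Let $\psi$ be a quasi-inverse of $\phi$, with unit map $h'$ and with constant $L'$ from Proposition 3.1. Let $\eta$ implement $\phi\psi\simeq\mathrm{id}$. Choose $D$ so that $K_D$ contains the compact set $\phi(K_{2L'})\,\eta(X_\Gamma)$.

Let $w=\Phi(z)$. The point $h'(w_0)$ lies in the orbit of $z_0$, so $\widehat{h'(w_0)}$ is a translate of $z$. Proposition 3.1, applied to $\psi$ and $w$, gives some $i\in\mathbb Z^k$ and an arrow $\gamma\in K_{2L'}$ with range $z_0$ and source $h'(w_i)$. Then

$$\phi(\gamma)\eta(w_i)=(h(z_0),j,w_i)\in K_D$$

for some $j$. Thus $\sigma^Dh(z_0)=(\sigma^{i-j}w)_D$. Uniqueness of $\widehat{h(z_0)}$ gives $\sigma^{i-j}w=w$, so $\sigma^Dh(z_0)=w_D$. ∎

**Proposition 3.3.** *The pair $(\Phi,a)$ extends to a positive equivalence $\Phi:\bar G_\Lambda\to\bar G_\Gamma$ with $\pi\Phi\simeq\phi\pi$.*

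*Proof.* Fix $R\in\mathbb N$ and put $M=R+D+4L$. For periodic $z$, apply Proposition 3.1 with $m=-(R+D+2L)$. This gives $n$ with

$$a(z,n)+D\le-R,\qquad |a(z,n)|\le M.$$

By (3.4), $\sigma^Mh(z_0)=\Phi(z)_M=\sigma^{M-a(z,n)}h(z_n)$. So $\phi(z_0,n,z_n)\in K_M$. Since $\phi$ is proper, $|n|\le R'$ for some $R'$ independent of $z$.

By (3.4) again, the segment $\Phi(z)(-R,R)$ is determined by the finitely many locally constant functions

$$z\mapsto a(z,n),\qquad z\mapsto h(z_n)(0,R+M),\qquad |n|\le R'.$$

Hence $\Phi$ is uniformly continuous on the dense set of periodic points, and it extends continuously to $\bar X_\Lambda$.

Equations (3.1) and (3.4) persist by continuity. The first makes $(\Phi,a)$ a homomorphism. The second shows that $z\mapsto(\Phi(z)_0,0,h(z_0))$ is a continuous map into $K_D$, and this map implements $\pi\Phi\simeq\phi\pi$.

Lift $\psi$ to $\Psi$ in the same way. Then $\pi\Psi\Phi\simeq\psi\phi\pi\simeq\pi$, so $\Psi\Phi\simeq\mathrm{id}$ by Lemma 2.2(b). Likewise $\Phi\Psi\simeq\mathrm{id}$. Finally, $z\approx z'$ means that $z_0$ and $z'_0$ lie in one $G_\Lambda$-orbit. Since $\phi$ is bijective on orbits, $\Phi$ is positive. ∎

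## 4. Descent and the proof of Theorem B

**Proposition 4.1.** *Let $\Phi:\bar G_\Lambda\to\bar G_\Gamma$ be a homomorphism that maps some stable class into a stable class. Then $\pi\Phi\simeq\phi\pi$ for some homomorphism $\phi:G_\Lambda\to G_\Gamma$. In particular, $\Phi$ maps every stable class into a stable class.*

*Proof.* Let $a$ be the cocycle of $\Phi$, so that (3.1) holds. Let $z$ lie in the given class. On the compact set $\{u:u_0=z_0\}$, the continuous map $u\mapsto\Phi(u)_0$ takes values in one $G_\Gamma$-orbit, which is countable. By Baire's theorem, it is constant on a nonempty relatively open set. So there are $N\in\mathbb N$ and $x\in X_\Lambda$ such that

$$\Phi(u)_0\text{ is constant on }\{u:u_{-N}=x\}.\tag{4.1}$$

Choose $M$ bounding all $|a(u,e_i)|$. Choose $R$ so that the $a(u,e_i)$ and $\Phi(u)(0,M)$ depend only on $u(-R,R)$. If $u(-R,R)=v(-R,R)$, then

$$\Phi(\sigma^{e_i}u)_0=\Phi(\sigma^{e_i}v)_0\ \Longrightarrow\ \Phi(u)_0=\Phi(v)_0.\tag{4.2}$$

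Indeed, the hypothesis gives $\Phi(u)_M=\Phi(v)_M$, and the two initial segments on $[0,M]$ agree.

Now suppose that $u_{-R}=v_{-R}$. For $j\in\mathbb N$, strong connectivity lets us replace the common tail $u_j=v_j$ by a tail of the form $\lambda x$. Call the resulting points $u',v'$; they still satisfy $u'_{-R}=v'_{-R}$. By (4.1),

$$\Phi(\sigma^nu')_0=\Phi(\sigma^nv')_0\qquad\text{for } n=j+d(\lambda)+N.$$

Applying (4.2) along a decreasing lattice path from $n$ to $0$ gives $\Phi(u')_0=\Phi(v')_0$. Letting $j\to\infty$ gives $\Phi(u)_0=\Phi(v)_0$.

The homomorphism $\Phi'=\Phi\circ\sigma^R$ is similar to $\Phi$. By what we have just proved and the choice of $R$, the arrow $\pi\Phi'(z,n,\sigma^nz)$ depends only on $(z_0,n)$ when $n\ge0$. Lemma 2.1(b) now gives $\phi$ with $\phi\pi=\pi\Phi'$. ∎

**Proof of Theorem B.** The equivalence of (1) and (2) is part (b) of the Carlsen–Rout theorem.

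Proposition 3.3 lifts every equivalence $\phi$ to a positive equivalence. Conversely, let $\Phi$ be a positive equivalence with quasi-inverse $\Psi$. Since $\Phi\Psi(w)\approx w$, the map $\Psi$ is also positive. Proposition 4.1 gives $\phi$ and $\psi$ with $\psi\phi\pi\simeq\pi$ and $\phi\psi\pi\simeq\pi$. By Lemma 2.2(a), they are quasi-inverse. Lemma 2.2 also shows that the classes of $\phi$ and $\Phi$ determine each other. This proves the final assertion, and hence (2)⇔(3).

For (3)⇔(4), we identify homotopy classes of maps $Y_\Lambda\to Y_\Gamma$ with similarity classes of homomorphisms $\bar G_\Lambda\to\bar G_\Gamma$.

The map $\bar X_\Gamma\times\mathbb R^l\to Y_\Gamma$ is a regular covering with group $\mathbb Z^l$. A continuous map $Y_\Lambda\to Y_\Gamma$ lifts on the compact totally disconnected space $\bar X_\Lambda\times\{0\}$. By homotopy lifting, it lifts on all of $\bar X_\Lambda\times\mathbb R^k$. The lift has the form $(z,t)\mapsto(\Phi(z),F(z,t))$. Comparing its values at $(z,t+n)$ and $(\sigma^nz,t)$ gives a unique continuous cocycle $a$ satisfying (3.1) and

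$$F(z,t+n)=F(\sigma^nz,t)+a(z,n).\tag{4.3}$$

As the lift varies, $(\Phi,a)$ runs through exactly one similarity class. Along a lifted homotopy, $(\Phi,a)$ is constant, because $\bar X_\Gamma$ and $\mathbb Z^l$ are totally disconnected. Two solutions $F$ of (4.3) give homotopic maps by linear interpolation. Every $(\Phi,a)$ occurs, since the multilinear extension of $a(z,\cdot)$ solves (4.3). The resulting bijection respects identities, composition and positivity. ∎

There is a useful sufficient condition for positivity that involves only one periodic orbit.

**Corollary 4.2.** *Let $\Phi:\bar G_\Lambda\to\bar G_\Gamma$ be an equivalence with cocycle $a$. Suppose that $\sigma^pz=z$, where $p\ge1$ and $p':=a(z,p)\ge1$. Then $\Phi$ is positive.*

*Proof.* The stable class of $z$ consists of the translates of the points $u$ with $\sigma^{jp}u\to z$. For such $u$, we have $a(\sigma^{jp}u,p)=p'$ for all $j\ge j_0$. Hence

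$$\sigma^{(j-j_0)p'}\Phi(\sigma^{j_0p}u)=\Phi(\sigma^{jp}u)\to\Phi(z).$$

So $\Phi$ maps the class of $z$ into the class of $\Phi(z)$. The cocycle of a quasi-inverse takes the value $p$ at $(\Phi(z),p')$, so the same argument applies to it. By Proposition 4.1, both maps preserve $\approx$. Thus $\Phi$ is positive. ∎

## 5. Rank two: proof of Theorem A(i)

### 5.1. The groupoid of germs

Let $\mathcal E_\Lambda$ be the groupoid generated by the germs of the shift maps on $X_\Lambda$. The functions $f_m,g_m$ of a weak orbit equivalence $h$ are locally constant. Conjugation by $h$ is therefore an isomorphism $\mathcal E_\Lambda\cong\mathcal E_\Gamma$.

Put $P_\Lambda=\{p\in\mathbb Z^k:\sigma^p=\mathrm{id}\text{ on }\bar X_\Lambda\}$, the periodicity group of [HLRS]. Suppose that $\Lambda$ is strongly connected and that $\sigma^m=\sigma^n$ on a nonempty open subset of $X_\Lambda$. Every point is a shift of a point of that set, so $m-n\in P_\Lambda$. Thus the natural local homeomorphism $G_\Lambda\to\mathcal E_\Lambda$ is a central extension with kernel $X_\Lambda\times P_\Lambda$, and this kernel is the interior of the isotropy.

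The largest rank of an isotropy group of $\mathcal E_\Lambda$ is $k-\operatorname{rank}P_\Lambda$. So in Theorem A(i), $P_\Lambda$ and $P_\Gamma$ have the same rank.

If this rank is $0$, then $G_\Lambda=\mathcal E_\Lambda\cong\mathcal E_\Gamma=G_\Gamma$. If it is $2$, the path spaces are finite and of equal size, and each groupoid is the product of a pair groupoid with $\mathbb Z^2$. It remains to treat rank $1$.

### 5.2. Uniqueness of torsion-free extensions

Let $E$ be a finite $1$-graph with an automorphism $\alpha$ of order $n$. Let $Z=X_E$, with shift $\tau$. The crossed-product $2$-graph $\Sigma$ of [FPS] has paths $(\mu,j)\in E\times\mathbb N$ and composition $(\mu,j)(\nu,i)=(\mu\,\alpha^{-j}(\nu),j+i)$. Its path space is $Z$, with $\sigma^{(i,j)}=\tau^i\alpha^j$.

**Proposition 5.1.** *Suppose that $\Sigma$ is strongly connected and $P_\Sigma=\mathbb Z(0,n)$. Let $\mathcal H\to\mathcal E_\Sigma$ be an étale central extension by $\mathbb Z$ such that the isotropy groups of $\mathcal H$ are torsion-free. Given finitely many clopen sets $U_i\subset Z$, there is an isomorphism $G_\Sigma\cong\mathcal H$ that maps each $U_i$ onto itself.*

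*Proof.* **Step 1: an invariant of the extension.** Let $\zeta$ denote the central generator. Since $Z$ is compact and totally disconnected, we can choose continuous lifts $T(x),A(x)\in\mathcal H$ of the germs of $(x,e_1,\tau x)$ and $(x,e_2,\alpha x)$. Put $A_j(x)=A(x)A(\alpha x)\cdots A(\alpha^{j-1}x)$. Define $\rho,\kappa\in C(Z,\mathbb Z)$ by

$$A_n(x)=\zeta^{\rho(x)},\qquad A(x)T(\alpha x)=\zeta^{\kappa(x)}T(x)A(\tau x).$$

Write $\mathsf Nf=\sum_{j=0}^{n-1}f\circ\alpha^j$. Conjugating the first relation and iterating the second gives

$$\rho\circ\alpha=\rho,\qquad \rho-\rho\circ\tau=\mathsf N\kappa.\tag{5.1}$$

The group $C=\mathbb Z/n$ acts through $\alpha$. For a point, vertex or edge $y$, let $C_y$ be its stabiliser and put $\delta(y)=|C_y|$.

Let $x\in Z$ and $\delta=\delta(x)$. The germ of $(x,(0,n/\delta),x)$ has order $\delta$, and its lift $A_{n/\delta}(x)$ has $\delta$-th power $\zeta^{\rho(x)}$. So the residue $\rho(x)\bmod\delta(x)$ can be computed from any lift of this germ.

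This residue is a unit. Otherwise some prime $p$ would divide both $\delta$ and $\rho(x)$, and $A_{n/\delta}(x)^{\delta/p}\zeta^{-\rho(x)/p}$ would have order $p$.

**Step 2: making the residue equal to $1$.** We may replace $E$ by a higher block graph, whose vertices are the paths of a large length $M$. This does not change $(Z,\tau,\alpha)$. Compactness gives the following fact.

$(*)$ If a clopen set contains no point fixed by a subgroup $C'\le C$, then for large $M$ none of its points has an initial segment of length $M$ fixed by $C'$.

Recode so that $\rho$, $\kappa$ and membership in each $U_i$ depend only on the initial vertex. For each prime $p\mid n$, apply $(*)$ to $\{x:p\mid\rho(x)\}$ and the subgroup of order $p$. We may then also assume that $\rho(v)$ is a unit modulo $\delta(v)$ for every vertex $v$. Choose integers $u_v$, constant on $\alpha$-orbits, with $u_v\rho(v)\equiv1\pmod{\delta(v)}$.

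For an edge $e$, equation (5.1) gives $\rho(r(e))-\rho(s(e))=\mathsf N\kappa(r(e))$, which is divisible by $\delta(r(e))$. Since $\delta(e)$ divides both $\delta(r(e))$ and $\delta(s(e))$, it follows that

$$u_{r(e)}\equiv u_{s(e)}\pmod{\delta(e)}.\tag{5.2}$$

Let $\mathcal C$ be the category of pairs $(\mu,j)\in E\times C$, with composition $(\mu,j)(\nu,i)=(\mu\,\alpha^j(\nu),j+i)$. It acts on $Z$ by the partial maps $x\mapsto\mu\,\alpha^j(x)$, whose germs generate $\mathcal E_\Sigma$. Let $\mathcal C_m=E^m\times C$. We construct an automorphism $\Theta$ of $\mathcal C$ that fixes the objects and preserves each $\mathcal C_m$.

Each component of the groupoid $\mathcal C_0$ is isomorphic to the product of $C_v$ with a pair groupoid. On that component, let $\Theta$ be multiplication by $u_v$ on the factor $C_v$.

Next choose a representative $b=(e,0)$ of each double orbit $\mathcal C_0b\,\mathcal C_0$ in $\mathcal C_1$, and set

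$$\Theta(gbg')=\Theta(g)\,b\,\Theta(g')\qquad(g,g'\in\mathcal C_0).$$

We have $gbg'=b$ exactly when $g=(r(e),j)$ and $g'=(s(e),-j)$ with $j\in C_e$. By (5.2), $\Theta$ permutes these pairs. So $\Theta$ is well defined and bijective on $\mathcal C_1$.

Finally, $\mathcal C_m$ is the set of composable $m$-tuples in $\mathcal C_1$, modulo moving elements of $\mathcal C_0$ between adjacent factors. So $\Theta$ extends to an automorphism of $\mathcal C$.

Since $E^m=\mathcal C_m/\mathcal C_0$, the automorphism $\Theta$ permutes each $E^m$, compatibly with taking initial segments. It therefore induces a homeomorphism $\theta$ of $Z$ that preserves initial vertices and satisfies

$$\theta(\gamma x)=\Theta(\gamma)\theta(x)\qquad(\gamma\in\mathcal C).$$

Thus $\theta$ preserves each $U_i$ and induces an automorphism $\theta_*$ of $\mathcal E_\Sigma$. If $x$ has initial vertex $v$ and $j\in C_x$, then $C_{\theta x}=C_x$, and $\theta_*$ takes the germ of $\alpha^j$ at $x$ to the germ of $\alpha^{u_vj}$ at $\theta x$.

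Compose $\mathcal H\to\mathcal E_\Sigma$ with $\theta_*^{-1}$, and relabel the units accordingly. The residue at $x$ of the new extension is $u_v\rho(v)\equiv1\pmod{\delta(x)}$. It suffices to treat this new extension.

**Step 3: constructing the isomorphism.** Choose $T,A,\rho,\kappa$ afresh. Now $\rho(x)\equiv1\pmod{\delta(x)}$ for all $x$. For each $\delta\mid n$, apply $(*)$ to $\{x:\rho(x)\not\equiv1\bmod\delta\}$ and the subgroup of order $\delta$. After recoding, $\rho$ depends only on the initial vertex and $\rho(v)\equiv1\pmod{\delta(v)}$.

Let $f$ equal $(\rho(v)-1)/\delta(v)$ at one vertex $v$ of each orbit, and $0$ at the others. Then $\mathsf Nf=\rho-1$. Replacing $A$ by $A\zeta^{-f}$, we may assume that $\rho=1$.

By (5.1), we now have $\mathsf N\kappa=0$. After recoding, $\kappa$ is a function on vertices with sum zero on each $\alpha$-orbit. So $\kappa=g-g\circ\alpha$ for an integer-valued $g$. Replacing $T$ by $T\zeta^g$, we may assume that $\kappa=0$.

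The lifts $T$ and $A$ now commute. By Lemma 2.1(b), they define a homomorphism $G_\Sigma\to\mathcal H$ over the identity of $\mathcal E_\Sigma$. It sends the generator $(x,(0,n),x)$ of the kernel to $\zeta$, so it is bijective. It is a homeomorphism because both groupoids are étale and it is the identity on units. ∎

### 5.3. Reduction to Proposition 5.1

Write $P_\Lambda=\mathbb Z\,nq$ with $q$ primitive and $n\ge1$. The vector $(1,1)$ is not a multiple of $q$, since otherwise $\bar X_\Lambda$ would be finite and $P_\Lambda$ would have rank $2$. Extend $q$ to a basis $(u,q)$ of $\mathbb Z^2$. Changing the sign of $u$ and subtracting a multiple of $q$ from it if necessary, we arrange that

$$(1,1)=bu+b'q,\qquad b,b'\ge1.$$

On $\bar X_\Lambda$, put $\tau=\sigma^u$ and $\alpha=\sigma^q$. Then $\alpha$ has order $n$, and $\tau^{nb}=\sigma^{(n,n)}$ is the edge shift of the graph with edge set $\Lambda^{(n,n)}$.

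A homeomorphism of a compact totally disconnected metric space is conjugate to a shift of finite type exactly when it is expansive and has the shadowing property [W]. Both properties pass from $\tau^{nb}$ to $\tau$. Code $\tau$ by a generating clopen partition whose cells are permuted by $\alpha$, and pass to higher blocks. This presents $\tau$ as the two-sided edge shift of a graph $E$ on which $\alpha$ acts as an automorphism.

Let $\Sigma$ be the associated $2$-graph. Then $\bar X_\Sigma=\bar X_\Lambda$, with the action written in the basis $(u,q)$. Hence $P_\Sigma=\mathbb Z(0,n)$. By Lemma 2.1(d), any two vertices of $\Sigma$ lie on one periodic point, so $\Sigma$ is strongly connected.

The change of basis is an isomorphism $\bar G_\Lambda\to\bar G_\Sigma$. It is positive by Corollary 4.2, applied to a period that is a multiple of $(1,1)$. Theorem B therefore gives $G_\Lambda\times\mathcal R\cong G_\Sigma\times\mathcal R$. Let $U=\bigcup_iU_i\times\{i\}$ be the image of $X_\Lambda\times\{0\}$; the union is finite and each $U_i$ is clopen.

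Dividing by the interior of the isotropy, we obtain a central extension by $P_\Gamma\cong\mathbb Z$:

$$G_\Gamma\times\mathcal R\longrightarrow\mathcal E_\Gamma\times\mathcal R\cong\mathcal E_\Lambda\times\mathcal R\cong\mathcal E_\Sigma\times\mathcal R.$$

It takes $X_\Gamma\times\{0\}$ to $U$. Let $\mathcal H$ be its restriction over $Z\times\{0\}$. The isotropy groups of $\mathcal H$ embed in $\mathbb Z^2$, so they are torsion-free. Lifting the compact open bisections $Z\times\{(i,0)\}$ identifies $G_\Gamma\times\mathcal R$ with $\mathcal H\times\mathcal R$ over the unit space $Z\times\mathbb N$. Proposition 5.1 now gives

$$G_\Lambda\cong(G_\Sigma\times\mathcal R)|_U\cong(\mathcal H\times\mathcal R)|_U\cong G_\Gamma.$$

This proves Theorem A(i). ∎

## 6. Algebraic graphs: Corollary C and Theorem A(ii)

Fix a prime $p$ and nonzero polynomials $f_1,\dots,f_k\in\mathbb F_p[t]$, with $f_1=t$ and $f_2=1+t$. Write $f^n=\prod_if_i^{n_i}$. For $n\in\mathbb N^k$, let $V_n$ be the space of polynomials of degree at most $\deg f^n$. Division with remainder gives

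$$V_{m+n}=V_m+f^mV_n,\qquad V_m\cap f^mV_n=\mathbb F_pf^m.$$

So the dual spaces $\Lambda^n=V_n^*$ form a $k$-graph, in which $\lambda\in\Lambda^{m+n}$ factors as $\lambda|_{V_m}$ followed by $g\mapsto\lambda(f^mg)$. It has $p$ vertices. Every ordered pair of vertices is joined by an edge of degree $e_1$, so it is strongly connected. Its path spaces are

$$X=\mathbb F_p[t]^*,\qquad \bar X=M^*,\quad\text{where } M=\mathbb F_p[t][f_1^{-1},\dots,f_k^{-1}],$$

with $(\sigma^nz)(g)=z(f^ng)$. For $k=2$ this is Ledrappier's shift; compare [PRW].

The locally constant complex functions on $\bar X$ have as a basis the characters $\chi_g(z)=e^{2\pi iz(g)/p}$, $g\in M$. They satisfy $\chi_g\circ\sigma^n=\chi_{f^ng}$. The two Fourier arguments below are elementary instances of the cocycle rigidity of [KaS] and the isomorphism rigidity of [KiS].

**Proposition 6.1.** *Let $\Lambda$ be as above. Suppose that $\Gamma$ is strongly connected, that $\bar X_\Gamma$ has a fixed point, and that $G_\Gamma$ is Kakutani equivalent to $G_\Lambda$. Then there are $A\in GL_k(\mathbb Z)$ and a homeomorphism $\Phi:\bar X_\Lambda\to\bar X_\Gamma$ with $\Phi\sigma^n=\sigma^{An}\Phi$ for all $n$.*

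*Proof.* We first show that every continuous cocycle $a:\bar X_\Lambda\times\mathbb Z^k\to\mathbb Z$ is cohomologous to a homomorphism.

Let $W$ be the span of the $\chi_g$ with $g\ne0$, and let $s_i$ denote composition with $\sigma^{e_i}$. Write $a(\cdot,e_i)=A_i+w_i$ with $A_i\in\mathbb C$ and $w_i\in W$. The cocycle identity says that

$$(s_i-1)w_j=(s_j-1)w_i.$$

The group $\mathbb Z^2$ generated by $t$ and $1+t$ acts freely on $M\setminus\{0\}$. So $W$ is a free module over the unique factorisation domain $\mathbb C[s_1^{\pm1},s_2^{\pm1}]$. Since $s_1-1$ and $s_2-1$ are coprime, $w_1=(s_1-1)b$ for some $b\in W$. Cancelling $s_1-1$ then gives $w_j=(s_j-1)b$ for every $j$.

Evaluating at the fixed point $0$ shows that $A_j\in\mathbb Z$. Hence $b\bmod\mathbb Z$ is invariant and locally constant, so it is constant by Lemma 2.1(d). Subtracting $b(0)$ makes $b$ integer-valued, which proves the claim.

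Theorem B gives an equivalence $\Phi:\bar G_\Lambda\to\bar G_\Gamma$. By the claim, after passing to a similar equivalence, its cocycle is an integer matrix $A$.

The image of $\Phi$ meets every orbit, so it contains the fixed point. Fullness at that point shows that $A$ is surjective, so $A\in GL_k(\mathbb Z)$. The image of $\Phi$ is then invariant, so $\Phi$ is onto. If $\Phi(z)=\Phi(z')$, fullness gives $z'=\sigma^nz$ with $An=0$, so $z=z'$. ∎

Corollary C follows by taking $k=2$.

**Proof of Theorem A(ii).** Let $k\ge3$. Fix distinct monic irreducible polynomials $f_1=t,\ f_2=1+t,\dots,f_{k-1}$. For a generator $c$ of $\mathbb F_p^\times$, let $\Lambda_c$ be the graph with $f_k=c$. All these graphs have the same path spaces, and $P_{\Lambda_c}=(p-1)\mathbb Ze_k$.

Let $c'$ be another generator, and write $c=(c')^j$ with $j\ge1$. With $B=\operatorname{diag}(1,\dots,1,j)$, we have $\sigma_c^m=\sigma_{c'}^{Bm}$, and there is a similar formula in the other direction. So the identity map is a continuous orbit equivalence between $\Lambda_c$ and $\Lambda_{c'}$.

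Suppose that their groupoids are Kakutani equivalent. We show that $c=(c')^{\pm1}$. Take $\Phi$ and $A$ from Proposition 6.1. The matrix $A$ preserves $(p-1)\mathbb Ze_k$, so $Ae_k=\pm e_k$. That is,

$$\Phi(cz)=(c')^{\pm1}\Phi(z).\tag{6.1}$$

Put $F=\chi_1\circ\Phi$, $u=A^{-1}e_1$ and $v=A^{-1}e_2$. For every power $Q$ of $p$, the identity $(1+t)^Q=1+t^Q$ gives

$$F\circ\sigma_c^{Qv}=F\cdot(F\circ\sigma_c^{Qu}).\tag{6.2}$$

Let $S\subset M$ be the Fourier support of $F$, which is finite and nonempty. Since $u\notin\mathbb Ze_k$, the element $f^u$ has infinite multiplicative order. For large $Q$, the elements $g+f^{Qu}g'$ with $(g,g')\in S^2$ are therefore distinct. Counting nonzero Fourier coefficients in (6.2) gives $|S|=|S|^2$.

Thus $F=\beta\chi_g$ for some $\beta\neq0$ and $g\in M$. Evaluating (6.2) at $0$ gives $\beta=1$, and $g\ne0$ because $F$ is not constant. Hence $\Phi(z)(1)=z(g)$ for all $z$, and (6.1) yields $c=(c')^{\pm1}$.

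For $p\ge5$, the graphs $\Lambda_c$ therefore represent at least $\varphi(p-1)/2$ Kakutani classes, where $\varphi$ is Euler's function. This number tends to infinity with $p$. ∎

For example, $p=11$, $c=2$ and $c'=7$ give a counterexample consisting of two $3$-graphs with eleven vertices each.

## 7. Strong connectivity is needed

**Proposition 7.1.** *(a) There are continuously orbit equivalent $2$-graphs whose groupoids are not Kakutani equivalent.*

*(b) There are $2$-graphs with $G_\Lambda\cong G_\Gamma$ for which there is no equivalence $\bar G_\Lambda\to\bar G_\Gamma$.*

*Proof.* Let $\ell=(\ell_1,\dots,\ell_r)$ be a tuple of surjective homomorphisms $\mathbb Z^2\to\mathbb Z$ with nonnegative coefficients. Define a $2$-graph $S_\ell$ with vertices $v_0,\dots,v_r$ as follows. In each degree $n$, it has one loop at every vertex, and paths $(j,t,n)$ with range $v_j$ and source $v_0$ for $1\le t\le\ell_j(n)$. Composition with a loop of degree $m$ is given by

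$$m\cdot(j,t,n)=(j,t+\ell_j(m),m+n),\qquad (j,t,n)\cdot m=(j,t,n+m).$$

The path space is $\{*\}\cup(\{1,\dots,r\}\times\{1,2,\dots,\infty\})$. The shifts fix $*$ and act by $\sigma^n(j,t)=(j,t-\ell_j(n))$, where $(j,t)=*$ for $t\le0$. Over the dense orbit $O$ of isolated points, the groupoid is $O\times\mathbb Z^2\times O$. The remaining arrows are

$$((j,\infty),n,(j,\infty))=\lim_{t\to\infty}\big((j,t),n,(j,t-\ell_j(n))\big).$$

Let $\ell'$ be another $r$-tuple. Suppose that an endomorphism $A$ of $\mathbb Z^2$ and vectors $d_j\in\mathbb Z^2$ are given, and that the maps $B_jn=An+\ell_j(n)d_j$ satisfy $\ell'_jB_j=\ell_j$. Put $b(j,t)=td_j$ and $b(*)=0$. Then

$$(x,n,y)\mapsto(x,\ An+b(x)-b(y),\ y)\qquad(x,y\in O)\tag{7.1}$$

extends to a continuous homomorphism $G_{S_\ell}\to G_{S_{\ell'}}$, acting by $B_j$ at $(j,\infty)$.

(a) Taking $A=0$ and $\ell'_j(d_j)=1$, and then reversing roles, gives homomorphisms in both directions over the identity map. Their degree cocycles, together with Lemma 2.1(a), make the identity a continuous orbit equivalence.

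The group of similarities from the identity homomorphism to itself is invariant under equivalence. For $G_{S_\ell}$, such a similarity has the form $x\mapsto(x,p(x),x)$ with $p$ constant on $O$. Continuity at the points $(j,\infty)$ shows that this group is $\bigcap_j\ker\ell_j$. It is $\mathbb Z$ for $\ell=(n_1,n_1)$ and $0$ for $\ell'=(n_1,n_2)$.

(b) Take

$$\ell=(n_1,\ n_2,\ n_1+2n_2),\qquad \ell'=(n_1,\ n_1+n_2,\ n_1+2n_2).$$

Let $An=(-n_1,n_1+n_2)$, $d_1=(2,-1)$ and $d_2=d_3=0$. Then $B_1=I$, $B_2=B_3=A$, and $\ell'_jB_j=\ell_j$. All these matrices are invertible over $\mathbb Z$, so (7.1) is an isomorphism.

Each two-sided space is $\{*\}\cup(\{1,2,3\}\times(\mathbb Z\cup\{\infty\}))$, with $(j,t)\to*$ as $t\to-\infty$. Suppose that $\Phi$ is an equivalence of the two-sided groupoids. It preserves the ranks of stabilisers, so it matches the three infinite orbits by a permutation $j\mapsto j'$. It fixes $*$, the only point in the closure of all three. Its cocycle at $*$ is some $A'\in GL_2(\mathbb Z)$.

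Write $\Phi(j,t)=(j',g_j(t))$. By continuity, $g_j(t)\to-\infty$ as $t\to-\infty$. Also, for each $n$ and all sufficiently negative $t$,

$$g_j(t-\ell_j(n))=g_j(t)-\ell'_{j'}(A'n).$$

So $\ell'_{j'}A'$ vanishes where $\ell_j$ vanishes and is positive where $\ell_j$ is positive. Both maps are surjective, so $\ell'_{j'}A'=\ell_j$.

However, the linear relations among the $\ell_j$ are the multiples of $(1,2,-1)$, while those among the $\ell'_j$ are the multiples of $(1,-2,1)$. No permutation matches these, which is a contradiction. ∎
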